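# Nasty Reflexive Groups from an Alternating Form

Claude

*Autonomous unpublished manuscript*

**Abstract**

Eklof and Mekler [4, p. 455, Problem 12] asked whether every dual abelian group $G$ of infinite rank is isomorphic to $\mathbb Z\oplus G$. Göbel and Shelah used the diamond principle to find a reflexive counterexample of cardinality $\aleph_1$, and later weakened the set-theoretic hypothesis. We give a short proof of their theorem which needs only the continuum hypothesis. The example consists of null sequences, and an explicit alternating form identifies it with its own dual. One lemma, an instance of the Baire category theorem, controls both its dual and its endomorphisms. The proof works over every countable domain which is not a field.

## 1 Introduction

Throughout, $R$ is a countable commutative domain which is not a field. This includes the principal ideal domains considered in [5]. The *$R$-topology* of a module $M$ has the submodules $qM$ $(0\ne q\in R)$ as basic neighborhoods of $0$. All homomorphisms are continuous in these topologies. The ring $R$ is Hausdorff, since $a\notin asR$ if $a,s\neq0$ and $s$ is not a unit. Its completion $\widehat R$ has cardinality at most $2^{\aleph_0}$. We call a submodule $N$ of a torsion-free module $M$ *pure* if $M/N$ is torsion-free. The following facts are standard.

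**Observation 1.1** *The module $\widehat R$ is torsion-free, and it is complete and Hausdorff in its $R$-topology. The submodule $R$ is pure and dense in $\widehat R$.*

Indeed, for $q\neq 0$ a sequence $(qa_n)$ with $a_n\in R$ is null, or Cauchy, exactly when $(a_n)$ is. So $\widehat R$ is torsion-free and the closure of $qR$ is $q\widehat R$. Since $qR$ is closed in $R$, we also get $q\widehat R\cap R=qR$.

Write $G^*=\mathrm{Hom}(G,R)$. Following Bass [1], a module $G$ is *reflexive* if the evaluation map
$$\sigma:G\longrightarrow G^{**},\qquad \sigma(x)(\varphi)=\varphi(x),$$
is an isomorphism. Such a module is the dual of $G^*$, so the next theorem gives a negative answer to the question of Eklof and Mekler under the continuum hypothesis CH.

**Theorem 1.2** *(ZFC + CH) If $R$ is a countable domain which is not a field, then there is a reflexive $R$-module $G$ of cardinality $\aleph_1$ with $G\not\cong R\oplus G$.*

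As $\diamondsuit_{\aleph_1}$ implies CH (see [8]), this contains the main theorem of Göbel and Shelah [5, Theorem 1.2]. Their proof builds two modules from chains of countable free modules with bilinear forms. It uses one killing lemma for functionals and another for monomorphisms. In [6] they reduced the hypothesis to CH, by means of a more elaborate class of forms and another prediction principle.

The closest earlier work is their third paper [7], which assumes Martin's axiom and hence also applies under CH. We take the following ideas from it. The modules consist of null sequences, and the pairing takes its values in the completion. A functional is discarded by adding an element on which its value lies outside $R$. A map $f$ is discarded by means of an element $x$ which satisfies no equation $rf(x)=sx+c$ with $r\neq0$ and $c$ already constructed. Related groups with few endomorphisms were obtained from CH by Blass and Göbel [2]. For category arguments in $\mathbb Z^\omega$ see Blass and Irwin [3].

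Two changes shorten the proof. First, our form is alternating, so a new element automatically pairs to $0$ with itself. We can therefore build one self-dual module instead of a dual pair. Second, the elements which may be added at a given stage form a completely metrizable group. Baire's theorem for this group (Lemma 2.3) replaces the series constructions in the killing lemmas of [5], as well as the partial order and the matrix computations of [7]. No freeness has to be checked, and the only set theory is a list of length $\omega_1$. Unlike [7], we do not treat models in which CH fails. No result of [5, 6, 7] is used.

## 2 An Alternating Form on Null Sequences

Let $V=\widehat R^{\,\omega}$, with elements $x=(x_n)_{n\in\omega}$ and unit vectors $e_n$. Put
$$F=\bigoplus_{n\in\omega}Re_n,\qquad \widehat F=\{x\in V: x_n\to0\}.$$
By Observation 1.1, $V$ is torsion-free, complete and Hausdorff in its $R$-topology, and $\widehat F$ is a pure submodule which is the closure of $F$. In particular $\widehat F$ is completely metrizable in its own $R$-topology. For a submodule $X\subseteq V$ let
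$$X_*=\{z\in V: rz\in X\text{ for some }0\ne r\in R\}.$$
This is the smallest pure submodule of $V$ containing $X$. It is countable if $X$ is.

**Observation 2.1** *Let $G$ be a pure submodule of $V$ with $F\subseteq G\subseteq\widehat F$.*

*(i) A homomorphism from $G$ to $\widehat R$ or to $V$ is determined by its values on the $e_n$. In particular $|\mathrm{Hom}(\widehat F,V)|\le 2^{\aleph_0}$.*

*(ii) Every homomorphism $\eta:G\to V$ extends to $\widehat F$.*

**Proof** By purity $G=F+qG$ for every $q\neq0$, and both targets are Hausdorff. This gives (i). By (i), the map $x\mapsto\sum_n x_n\eta(e_n)$ is an extension of $\eta$ to $\widehat F$. $\square$

For $x\in\widehat F$ and $z\in V$ the series
$$\Phi(x,z)=\sum_{n\in\omega}(x_{2n}z_{2n+1}-x_{2n+1}z_{2n})$$
converges in $\widehat R$. The map $\Phi$ is bilinear, and for $x,y\in\widehat F$ and $z\in V$ we have
$$\Phi(x,x)=0,\qquad \Phi(x,y)=-\Phi(y,x),\tag{2.1}$$
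$$\Phi(e_{2n},z)=z_{2n+1},\qquad \Phi(e_{2n+1},z)=-z_{2n}.\tag{2.2}$$
By (2.2) the values $\Phi(e_n,z)$ determine $z$, and they can be prescribed arbitrarily.

**Definition 2.2** *Let $\mathfrak F$ be the set of countable submodules $X$ with $F\subseteq X\subseteq\widehat F$ and $\Phi(X,X)\subseteq R$. For $X\in\mathfrak F$ put*
$$X^\perp=\{x\in\widehat F:\Phi(x,X)\subseteq R\}.$$

The set $\mathfrak F$ contains $F$ and is closed under unions of countable chains. For $X\in\mathfrak F$ we have $X\subseteq X^\perp$, and (2.1) shows that
$$X+Rx\in\mathfrak F\quad\text{for all }x\in X^\perp.\tag{2.3}$$

**Lemma 2.3** *Let $X\in\mathfrak F$ and let $M$ be $\widehat R$ or $V$. Suppose that $X^\perp$ is covered by countably many sets $\theta_k^{-1}(c_k)$, where $\theta_k\in\mathrm{Hom}(\widehat F,M)$ and $c_k\in M$. Then there are an index $k$ and a finite set $E\subseteq X$ such that*
$$\theta_k(x)=0\quad\text{for all }x\in X^\perp\text{ with }\Phi(x,E)=0.$$
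*In particular $\theta_k(X^\perp)$ has finite rank.*

**Proof** Give $\widehat F$ its $R$-topology and $R^X$ the product of the discrete topologies. Since $X$ is countable, the group $\widehat F\times R^X$ is completely metrizable. The subgroup
$$\{(x,t)\in\widehat F\times R^X:\ \Phi(x,y)=t_y\text{ for all }y\in X\}$$
is closed, because each map $(x,t)\mapsto\Phi(x,y)-t_y\in\widehat R$ is continuous. The first projection maps this subgroup bijectively onto $X^\perp$. So $X^\perp$ becomes a completely metrizable group, with basic neighborhoods of $0$
$$U(q,E)=\{x\in X^\perp\cap q\widehat F:\Phi(x,E)=0\}\qquad(0\ne q\in R,\ E\subseteq X\text{ finite}).$$

The sets $X^\perp\cap\theta_k^{-1}(c_k)$ are closed in this topology. By Baire's theorem one of them contains a coset of some $U(q,E)$, and then $\theta_k$ vanishes on $U(q,E)$. If $x\in X^\perp$ and $\Phi(x,E)=0$, then $qx\in U(q,E)$. Hence $\theta_k(x)=0$, as $M$ is torsion-free.

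Thus $\theta_k(X^\perp)$ is a quotient of the image of $X^\perp$ in $R^E$ under $x\mapsto(\Phi(x,y))_{y\in E}$, and so it has finite rank. $\square$

**Corollary 2.4** *Let $X\in\mathfrak F$.*

*(i) $X^\perp$ is uncountable.*

*(ii) If $z\in V\setminus X_*$, then $\Phi(y,z)\notin R$ for some $y\in X^\perp$.*

**Proof** (i) Otherwise apply Lemma 2.3 with every $\theta_k$ equal to the inclusion $\widehat F\to V$. It shows that $X^\perp$ has finite rank, although $F\subseteq X^\perp$.

(ii) Suppose that $\Phi(X^\perp,z)\subseteq R$. Apply Lemma 2.3 with every $\theta_k$ equal to $\Phi(\ ,z)$ and with $c_k$ running through $R$. On $X^\perp$, the functional $\Phi(\ ,z)$ then vanishes on the common kernel of finitely many $R$-valued functionals $\Phi(\ ,y)$ with $y\in X$. So it is a linear combination of them over the quotient field of $R$. Clearing denominators, we find $r\ne0$ and $w\in X$ with $r\Phi(\ ,z)=\Phi(\ ,w)$ on $X^\perp$. Evaluation at the $e_n$ gives $rz=w$. Hence $z\in X_*$, a contradiction. $\square$

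For $r,s\in R$ we write $rf-s$ for the map $x\mapsto rf(x)-sx$.

**Killing-Lemma 2.5** *Let $X\in\mathfrak F$ and $f\in\mathrm{Hom}(\widehat F,V)$. Then at least one of the following holds.*

*(a) There are $X\subseteq X'\in\mathfrak F$ and $x,y\in X'$ with $\Phi(y,f(x))\notin R$.*

*(b) $f(X)\subseteq X_*$, and $(rf-s)(X^\perp)$ has finite rank for some $r,s\in R$ with $r\ne0$.*

**Proof** Suppose first that $f(x)\notin(X+Rx)_*$ for some $x\in X^\perp$. Then $Y=X+Rx$ belongs to $\mathfrak F$ by (2.3). Corollary 2.4(ii) provides $y\in Y^\perp$ with $\Phi(y,f(x))\notin R$. By (2.3) again, $X'=Y+Ry$ satisfies (a).

Otherwise $f(x)\in(X+Rx)_*$ for all $x\in X^\perp$. Taking $x\in X$ gives $f(X)\subseteq X_*$. Moreover, every $x\in X^\perp$ satisfies one of the countably many equations
$$(rf-s)(x)=c\qquad(r,s\in R,\ r\neq0,\ c\in X).$$
Now (b) follows from Lemma 2.3. $\square$

## 3 Construction of the Self-dual Module

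Assume CH. By Observation 2.1(i) we can write
$$\mathrm{Hom}(\widehat F,V)=\{f_\alpha:\alpha<\omega_1\}.$$
Define an ascending chain $X_\alpha\in\mathfrak F$ $(\alpha<\omega_1)$, starting with $X_0=F$ and taking unions at limit ordinals. If alternative (a) of the Killing-Lemma holds for $X_\alpha$ and $f_\alpha$, let $X_{\alpha+1}$ be a module $X'$ as in (a). Otherwise let $X_{\alpha+1}=X_\alpha$. Finally put
$$G=\Big(\bigcup_{\alpha<\omega_1}X_\alpha\Big)_*.$$
Since $\widehat F$ is pure in $V$, we have $F\subseteq G\subseteq\widehat F$. Since $R$ is pure in $\widehat R$, we have $\Phi(G,G)\subseteq R$. In particular $G\subseteq R^\omega$ by (2.2).

**Lemma 3.1** *Let $f\in\mathrm{Hom}(\widehat F,V)$ satisfy $\Phi(G,f(G))\subseteq R$. Then $f(F)\subseteq G$, and $(rf-s)(G)$ has finite rank for some $r,s\in R$ with $r\neq0$.*

**Proof** Let $f=f_\alpha$. As $X_{\alpha+1}\subseteq G$, the hypothesis excludes alternative (a) at stage $\alpha$. So (b) holds for $X_\alpha$ and $f$. The claim follows from $F\subseteq (X_\alpha)_*\subseteq G\subseteq X_\alpha^\perp$ and $F\subseteq X_\alpha$. $\square$

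The first assertion of this lemma determines the dual of $G$.

**Lemma 3.2** *If $z\in V$ and $\Phi(G,z)\subseteq R$, then $z\in G$. The map*
$$\iota:G\longrightarrow G^*\qquad(z\longmapsto\Phi(\ ,z))$$
*is an isomorphism, and $G$ is reflexive.*

**Proof** Define $f\in\mathrm{Hom}(\widehat F,V)$ by $f(x)=x_0z$. For $x,y\in G$ we have $\Phi(y,f(x))=x_0\Phi(y,z)\in R$. Hence $z=f(e_0)\in G$ by Lemma 3.1.

The map $\iota$ is injective by (2.2). Given $\varphi\in G^*$, choose $z\in V$ with $\Phi(e_n,z)=\varphi(e_n)$ for all $n$. Then $\varphi=\Phi(\ ,z)$ on $G$ by Observation 2.1(i). So $z\in G$ by the first paragraph, and $\iota$ is surjective.

The transpose $\iota^*:G^{**}\to G^*$ is therefore an isomorphism as well. For $x,z\in G$,
$$(\iota^*\sigma(x))(z)=\iota(z)(x)=\Phi(x,z)=-\iota(x)(z).$$
Thus $\iota^*\sigma=-\iota$, and $\sigma$ is an isomorphism. $\square$

The second assertion of Lemma 3.1 applies to endomorphisms and completes the proof of Theorem 1.2.

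**Theorem 3.3** *(ZFC + CH) The module $G$ is reflexive of cardinality $\aleph_1$. It satisfies $G\cong G^*$ and $G\not\cong R\oplus G$.*

**Proof** By Lemma 3.2, $G$ is reflexive and $G\cong G^*$. Clearly $|G|\le\aleph_1$. If $G$ were countable, then $G\in\mathfrak F$, and $G^\perp=G$ by Lemma 3.2. This contradicts Corollary 2.4(i).

Suppose that $G\cong R\oplus G$. Then $G=Rg\oplus\eta(G)$ for some $g\ne0$ and some injective endomorphism $\eta$. The elements $\eta^n(g)$ $(n\in\omega)$ are linearly independent. Indeed, consider a relation whose lowest term is $a\eta^k(g)$ with $a\neq0$. Cancelling $\eta^k$ gives $0\ne ag\in\eta(G)$, which is impossible. Comparing highest terms, we see that for all $r\neq0$ and all $s$ the elements
$$(r\eta-s)(\eta^n(g))=r\eta^{n+1}(g)-s\eta^n(g)\qquad(n\in\omega)$$
are independent too. So $(r\eta-s)(G)$ always has infinite rank.

On the other hand, $\eta$ extends to some $f\in\mathrm{Hom}(\widehat F,V)$ by Observation 2.1(ii), and $\Phi(G,f(G))\subseteq\Phi(G,G)\subseteq R$. This contradicts Lemma 3.1. $\square$

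**Remark.** As in [5, 6], there are $2^{\aleph_1}$ pairwise non-isomorphic examples. For any $X\in\mathfrak F$, Corollary 2.4 gives $x\in X^\perp\setminus X_*$ and then $y\in X^\perp$ with $\Phi(y,x)\notin R$. Fix such a pair for each $X$. Given $\nu:\omega_1\to\{0,1\}$, repeat the construction, but at the end of step $\alpha$ enlarge the current module $X$ to $X+Rx$ if $\nu(\alpha)=0$ and to $X+Ry$ if $\nu(\alpha)=1$. Let all other choices at step $\alpha$ depend only on $\nu\restriction\alpha$. The proofs above apply to each resulting module $G_\nu$. These modules are distinct, because none of them contains both members of one of the fixed pairs. By Observation 2.1(ii), every $G_\mu$ isomorphic to $G_\nu$ equals $f_\alpha(G_\nu)$ for some $\alpha<\omega_1$. So each isomorphism class contains at most $\aleph_1$ of the modules, and there are $2^{\aleph_1}$ classes.
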